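# Two Is the Stability Threshold for Two-Stage Facility Location with Atomic Clients

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two-stage facility location, competing facilities choose locations, and weighted unsplittable clients then choose facilities to minimize their waiting time. Krogmann, Lenzner, Skopalik, Uetz and Vos conjectured that a φ-approximate subgame perfect equilibrium always exists, where φ ≈ 1.618. The best known guarantee was the number of facilities, k. We show that the true answer is 2. Every instance has a 2-approximate equilibrium, and for every k ≥ 3 no smaller factor is possible. For polynomially bounded integer weights, factor 2 is achievable in polynomial time, while existence is NP-hard to decide for every factor strictly between 1 and 2. If facilities have different sets of permitted locations, no finite factor can be guaranteed. Finally, computing an exact equilibrium for unit weights is PLS-complete.

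## 1. Model and results

### The model

We use the model of [1]. An instance consists of a directed graph on $n$ vertices, positive rational vertex weights $w_v$, and $k$ facilities. Every vertex is both a client and a location. The *range* $A(u)$ of a vertex $u$ consists of $u$ and its in-neighbours. We write $w(X)=\sum_{v\in X}w_v$.

In the first stage, each facility chooses a vertex and *covers* its range. Several facilities may choose the same vertex. The result is a *placement*.

In the second stage, each covered client $v$ chooses a probability distribution $(\sigma_{vf})_f$ over the facilities that cover her. She *uses* $f$ if $\sigma_{vf}>0$. The payoff of facility $f$ is its *load*
$$\ell_f=\sum_v w_v\sigma_{vf}.$$
The *cost* of $f$ for $v$ is $\ell_f-w_v\sigma_{vf}$, the load due to other clients. Her waiting time there is this cost plus $w_v$. In a *client equilibrium*, every client uses only facilities of minimum cost among those covering her.

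An *$\alpha$-approximate subgame perfect equilibrium* ($\alpha$-SPE) consists of a placement $s$ and a client equilibrium for every placement, such that no facility obtains more than $\alpha$ times its load by moving unilaterally from $s$. An SPE is a 1-SPE. As in [1], an algorithm need only output client equilibria for $s$ and its unilateral deviations. We take $k$ to be given in unary.

Unless stated otherwise, every facility may choose every vertex. In a *restricted* instance, each facility has its own set of permitted vertices.

### Previous results

For clients who can split their weight, an SPE always exists if they minimize their maximum waiting time [2]. A 3-approximate SPE can be computed efficiently if they minimize their total waiting time [3].

For atomic clients, the best results known to us are those of Krogmann, Lenzner, Skopalik, Uetz and Vos [1]:

- With unit weights, an SPE exists and is found by local search.
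- With general weights, a $k$-SPE exists, and no factor below φ can be guaranteed.
- For restricted instances and $1\le\alpha<\varphi$, deciding whether an $\alpha$-SPE exists is NP-complete.

They leave two problems open: the conjecture that a φ-SPE always exists, and the number of iterations needed to find an SPE with unit weights. We settle both.

### New results

**Theorem 1.** Every instance has a 2-SPE that covers at least half of the maximum weight coverable by $k$ facilities. For integer weights of total $W$, one can be computed in time polynomial in $n$, $k$ and $W$.

**Theorem 2.** For every $k\ge3$ and $\alpha<2$, some instance with $k$ facilities and $k+3$ vertices has no $\alpha$-SPE.

Thus the optimal factor is exactly 2 for every $k\ge 3$, and the conjecture is false. The same number is the computational threshold.

**Theorem 3.** For every fixed $\alpha\in(1,2)$, deciding whether an $\alpha$-SPE exists is NP-hard, even for unrestricted instances with polynomially bounded integer weights.

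The factor-$k$ argument of [1] places all facilities on one vertex, so it applies to unrestricted instances. Neither it nor Theorem 1 extends to restricted ones.

**Theorem 4.** For every $k\ge3$ and $\alpha\ge1$, some restricted instance with $k$ facilities has no $\alpha$-SPE.

**Theorem 5.** Computing an SPE is PLS-complete for unrestricted instances with unit weights. There are such instances and initial placements from which every sequence of improving facility moves needs $2^{n^{\Omega(1)}}$ steps to reach an SPE, however the client equilibria are selected. PLS-hardness and the lower bound also hold for the load-balancing clients of [2].

The proofs of Theorems 1–4 are self-contained, apart from the NP-hardness of Vertex Cover.

### Conventions

A client is *captive* if exactly one facility covers her. A facility's move *secures* $x$ if its load is at least $x$ in every client equilibrium of the new placement.

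We use a standard fact about selfish load balancing (see [6]). In a pure assignment, a switch of client $v$ from $g$ to $h$ is improving exactly when
$$\ell_h+w_v<\ell_g. \tag{1}$$
Such a switch decreases $\sum_f\ell_f^2$, so every sequence of improving switches is finite. In particular, every placement has a pure client equilibrium.

## 2. Factor 2 is always achievable

The difficulty is undercutting. A heavy client goes to the facility with the least other load, so a deviating facility may capture her by being only slightly less busy.

We handle this with two kinds of client equilibrium. At the chosen placement, facilities stand in groups, and each client randomizes uniformly within one group. After a deviation, the clients switch to a pure equilibrium in which every sufficiently heavy client of a remaining group has a facility to herself. Such a client has cost zero and cannot be attracted away.

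### 2.1 Settled plans

A *plan* partitions the facilities into groups at distinct vertices and assigns each covered client to one group that covers her. Group $i$ has location $u_i$, size $k_i\ge1$ and client set $B_i\subseteq A(u_i)$. Put
$$W_i=w(B_i),\qquad L_i=W_i/k_i,\qquad T=\min_i L_i .$$
We call $L_i$ the *level* of group $i$ and of its facilities. Let $D$ be the set of uncovered clients.

A plan is *settled* if it satisfies the following conditions.

- **(P1)** $(W_i-w_v)/k_i\le L_j$ whenever $i\ne j$ and $v\in B_i\cap A(u_j)$.
- **(P2)** $W_j\le(k_j+1)T$ for every group $j$.
- **(P3)** $w(A(u)\cap D)\le T$ for every vertex $u$.
- **(P4)** $W_j+w(B_i\cap A(u_j))\le(k_j+1)L_i$ whenever $i\ne j$ and $k_i=1$.

Condition (P2) is the familiar Jefferson–D'Hondt apportionment condition, with facilities as seats.

**Lemma 6.** A settled plan exists with $T\ge\rho/k$, where $\rho=\max_u w(A(u))$. For integer weights of total $W$, one can be found in $O(k^4W^3)$ steps, each taking polynomial time.

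*Proof.* Scale the weights to integers. Start with all facilities in one group, at a vertex whose range has weight $\rho$. While some condition fails, apply the corresponding step.

1. If (P1) fails, transfer $v$ from $B_i$ to $B_j$.
2. If (P2) fails, move one facility from a group of level $T$ to group $j$. These groups differ, since $L_j>T$.
3. If (P3) fails, move one facility from a group of level $T$ to $u$. It forms a new group with client set $A(u)\cap D$.
4. If (P4) fails, move the only facility of group $i$ to group $j$, together with the clients $B_i\cap A(u_j)$.

A group that loses its last facility is deleted. Each of its remaining clients who is still covered is assigned to any group covering her, which only raises levels.

Let $T>0$ be the minimum level before a step. We claim that every facility either keeps its level or ends at a level strictly above $T$.

In step 1, group $j$ rises, and group $i$ ends above the old value $L_j\ge T$. In steps 2–4, the violated inequality says that the group receiving the facility ends above $T$. The group losing it rises or disappears, and no other level falls. This proves the claim.

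Let $\nu$ be the number of facilities at level $T$. By the claim, the pair $(T,-\nu)$ never decreases lexicographically, and steps 2 and 3 strictly increase it. Since $T=a/b$ for integers $1\le a\le W$ and $1\le b\le k$, these steps occur at most $k^2W$ times in total.

Step 4 reduces the number of groups, and only step 3 can increase it, by one. So step 4 also occurs at most $k^2W$ times.

To bound consecutive applications of step 1, consider
$$\Phi=\sum_i\frac1{k_i}\sum_{\{v,v'\}\subseteq B_i,\ v\ne v'}w_vw_{v'}\ \in[0,W^2].$$
Step 1 decreases $\Phi$ by
$$w_v\left(\frac{W_i-w_v}{k_i}-\frac{W_j}{k_j}\right)\ge\frac1{k^2}.$$
It therefore occurs at most $k^2W^2$ times in a row. The process ends after $O(k^4W^3)$ steps, and $T$ never falls below its initial value $\rho/k$. ∎

### 2.2 Limiting the gain from a deviation

**Lemma 7.** Let $r\ge1$ be an integer. A set of clients of total weight at most $(r+1)L$ can be partitioned into at most $r$ parts, each of which is a single client or has weight at most $2L$.

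*Proof.* Start with singletons. While there are $p\ge r+1$ parts, merge the two lightest. Their total weight is at most $2(r+1)L/p\le2L$. ∎

**Lemma 8.** In a settled plan, let a facility $f$ of level $L$ move to any vertex $u$. The new placement has a pure client equilibrium with $\ell_f\le2L$.

*Proof.* Let $f$ belong to group $i$, so $L=L_i\ge T$. Remove $f$ from its group. The remaining sizes are $k_i'=k_i-1$ and $k_j'=k_j$ for $j\ne i$. We treat $f$ separately even if a group stands at $u$.

*Step 1: assign clients to groups.* We assign every client covered by a remaining group so that each nonempty group $j$ receives weight at most $(k_j'+1)L$.

- If $k_i\ge2$, keep all sets $B_j$. Group $i$ has weight $k_iL=(k_i'+1)L$. For the other groups, the bound follows from (P2).
- If $k_i=1$, keep $B_j$ for $j\ne i$. Give each client of $B_i$ who is covered by another group to such a group. The bound follows from (P4).

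Give $f$ the clients that only $f$ now covers. In the first case they lie in $A(u)\cap D$. In the second case they lie in $(A(u)\cap D)\cup B_i$, and $w(B_i)=L$. By (P3), their weight is at most $T+L\le2L$.

*Step 2: assign clients to facilities.* Apply Lemma 7 within each nonempty remaining group. This gives a pure assignment in which $\ell_f\le2L$ and every facility of load above $2L$ has exactly one client. Call the latter facilities *reserved*.

*Step 3: reach an equilibrium.* Perform improving switches until none remains. We show that, throughout, each reserved facility keeps exactly its one client and all other loads stay at most $2L$.

The client of a reserved facility has cost zero, so she does not switch. Any other client starts from a facility of load at most $2L$. By (1), her destination has load below $2L$ after the switch, and in particular is not reserved.

The process ends in a client equilibrium. Since $f$ is not reserved, $\ell_f\le2L$. ∎

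### 2.3 Proof of Theorem 1

Take a settled plan and its placement $s$. Let each $v\in B_i$ choose uniformly among the facilities of group $i$. Then every facility's load equals its level.

The cost for $v$ is $(W_i-w_v)/k_i$ at each facility of group $i$, and $L_j$ at each facility of another group $j$. By (P1), this is a client equilibrium.

A placement that differs from $s$ in exactly one coordinate determines the deviating facility. For each such placement, select the equilibrium from Lemma 8. For all remaining placements, select any client equilibrium. The result is a 2-SPE.

The placement $s$ covers weight $\sum_ik_iL_i\ge kT$. By (P3), any other placement covers at most $kT$ weight in $D$, and hence at most twice as much weight as $s$.

For integer weights, Step 3 of Lemma 8 makes at most $W^2$ switches. Together with Lemma 6, this gives the running time. ∎

For weights written in binary, a small relaxation removes the dependence on $W$.

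**Corollary 9.** For $0<\varepsilon\le1$, the following can be computed in time polynomial in the input size and $1/\varepsilon$:

- a placement and client profile in which every client's expected waiting time is within a factor $1+\varepsilon$ of her best response;
- for every unilateral facility move, an exact client equilibrium giving the mover at most $2+\varepsilon$ times its previous load.

*Proof.* Put $\eta=\varepsilon/4$ and $\delta=\eta\rho/(kn)$. Round each weight up to a multiple of $\delta$. In units of $\delta$, the weights are integers of size at most $kn/\eta+1$. Compute a settled plan for these weights and use its uniform client profile.

Restoring the true weights lowers each load and cost by at most $\eta\rho/k$. A facility of rounded level $L\ge\rho/k$ therefore has true load at least $(1-\eta)L$. A client's waiting time is at least the load of the facilities she uses, hence at least $(1-\eta)\rho/k$. She can save at most $\eta\rho/k$, a factor of at most $(1-\eta)/(1-2\eta)\le1+\varepsilon$.

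After a move by a facility of rounded level $L$, carry out Steps 1 and 2 of Lemma 8 with the rounded weights. Set aside the facilities of true load above $2L$, with their single clients. To the rest, apply the polynomial-time algorithm of Gairing et al. [5]. It turns any assignment of weighted jobs to identical machines, with restricted machine sets, into a pure equilibrium without increasing the maximum load. No client wants to join a facility that was set aside. The mover gets at most $2L$, a factor of at most $2/(1-\eta)\le2+\varepsilon$. ∎

## 3. No smaller factor is possible

Fix an integer $N\ge12$. The *gadget* has five *big* vertices $v_1,\dots,v_5$, indexed modulo 5, and one small vertex $t$. The ranges below specify its arcs.

| vertex | weight | range |
|---|---|---|
| $v_1$ | $N+5$ | $v_1,v_2$ |
| $v_2$ | $N$ | $v_2,v_3,t$ |
| $v_3$ | $N+4$ | $v_3,v_4,t$ |
| $v_4$ | $N+3$ | $v_4,v_5$ |
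| $v_5$ | $N+7$ | $v_5,v_1$ |
| $t$ | $2$ | $t$ |

We show that a facility facing two competitors can always secure two big clients, while among three facilities one always gets only about one big client's weight.

**Lemma 10.** Suppose $v_i$ and $v_{i+1}$ hold one facility each, and $v_{i-1}$, $v_{i+2}$ and $t$ hold none. In every client equilibrium, client $v_{i+1}$ uses only the facility at $v_i$ if $1\le i\le4$, and only the facility at $v_1$ if $i=5$.

*Proof.* Clients $v_i$ and $v_{i+2}$ are captive, and so is $t$ when $i\in\{1,3\}$. The costs for client $v_{i+1}$ are therefore as follows.

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| cost at $v_i$ | $N+5$ | $\le N+2$ | $N+6$ | $N+3$ | $N+7$ |
| cost at $v_{i+1}$ | $N+6$ | $\ge N+3$ | $N+7$ | $N+5$ | $N$ |

Every comparison is strict. ∎

**Lemma 11.** If the gadget holds at most two facilities, an additional facility can secure $2N$.

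*Proof.* If the occupied big vertices lie within some pair $\{v_i,v_{i+1}\}$, then clients $v_{i+3}$ and $v_{i+4}$ are uncovered. Entering at $v_{i+3}$ secures both.

Otherwise the two facilities stand at $v_{i+1}$ and $v_{i+3}$ for some $i\in\{1,\dots,5\}$. If $i\le4$, enter at $v_i$. Client $v_i$ is captive, and client $v_{i+1}$ joins the entrant by Lemma 10.

If $i=5$, the two facilities stand at $v_1$ and $v_3$, with captive clients $v_1$ and $v_4$. Enter at $v_2$. The following choices are forced in turn, also in mixed equilibria.

1. Client $v_3$ has cost at most $N+2$ at the entrant and at least $N+3$ at $v_3$. She joins the entrant.
2. Client $t$ then has cost at least $N+4$ at the entrant and $N+3$ at $v_3$. She avoids the entrant.
3. Client $v_2$ then has cost $N+4$ at the entrant and $N+5$ at $v_1$. She joins the entrant.

The entrant receives $2N+4$. ∎

**Lemma 12.** If the gadget holds at least three facilities, then in every client equilibrium one of them has load at most $N+18$.

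*Proof.* A facility at $t$ has load at most 2. If two facilities share a vertex, one has load at most $N+6$. If all five big vertices are occupied, some load is at most $(5N+21)/5$.

In the remaining cases, the facilities occupy three or four distinct big vertices. The cycle then contains a maximal run of two, three or four consecutive occupied vertices. In a run of two, Lemma 10 leaves one facility with only one big client, and hence load at most $N+9$.

Consider a run of three or four, and suppose both end facilities have load above $N+18$. Each end facility has a captive *outer* big client and shares an *inner* big client with its neighbour. It receives at most $N+9$ from its outer client and $t$, so it receives more than 9 from its inner client.

The inner client thus uses the end facility, where her cost is at least $N$. Her cost at the neighbour must also be at least $N$. Since $t$ contributes at most 2, the neighbour receives at least $N-2$ from its other big client.

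In a run of three, that other client is the inner client of the opposite end. Her weight would exceed $(N-2)+9=N+7$, which is impossible. In a run of four, the argument from both ends shows that the central big client has weight at least $2(N-2)>N+7$, which is also impossible. ∎

**Proof of Theorem 2.** Choose $N\ge 12$ with $2N>\alpha(N+18)$. Take the gadget and $k-3$ isolated vertices of weight $2N$. For any placement and client equilibrium, we find a facility of load at most $N+18$ that can secure $2N$.

- If the gadget holds exactly three facilities, take the facility from Lemma 12 and apply Lemma 11 to the other two.
- If it holds at least four, some isolated vertex is empty. The facility from Lemma 12 moves there.
- If it holds at most two, then two facilities share an isolated vertex. One of them has load at most $N$ and enters the gadget by Lemma 11.

So there is no $\alpha$-SPE. ∎

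For example, $N=100$ gives a six-vertex counterexample to the conjecture, since $200/118>\varphi$.

## 4. Hardness below 2

**Proof of Theorem 3.** We reduce from Vertex Cover. Let $G$ be a graph with at least one edge, and let $q\le|V(G)|$ be the budget. Put
$$m=(q+2)|E(G)|,\qquad c=2m+18,\qquad k=2m+q+1.$$
Since $1<\alpha<2$ is fixed, we can choose an integer $N\ge12$ with $N=O(m)$ such that
$$N+c\le\alpha N\qquad\text{and}\qquad\alpha(N+c)<2N. \tag{2}$$

For every edge $e$, create $q+2$ copies of the gadget. For every $u\in V(G)\cup\{*\}$, create a *helper vertex* $h_u$ of weight $N$. In each gadget for $e=\{a,b\}$, add the small client $t$ to the ranges of $h_a$, $h_b$ and $h_*$. Call a facility on a helper vertex a *helper*. Its load is at most $N+2m$, which is less than $2N$.

**A vertex cover gives an $\alpha$-SPE.** Take a cover $C$ of size exactly $q$. Place one facility at $h_u$ for each $u\in C\cup\{*\}$, and one each at $v_2$ and $v_4$ in every gadget. Select any client equilibrium.

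Each gadget facility has load at least $2N$, and every range has weight at most $2(N+c)\le2\alpha N$. So gadget facilities cannot gain a factor above $\alpha$. Each helper has load at least $N$. Moving to a helper vertex or a small vertex gives it at most $N+c\le\alpha N$.

It remains to consider a helper moving to a big vertex. If it moves to $v_1,v_2,v_3,v_4,v_5$, give it the big client $v_1,v_2,v_4,v_4,v_1$, respectively. Leave all other big clients where they were. Assign the small clients arbitrarily, and let them make improving switches until none remains.

The small client of this gadget was covered by at least two helpers, so one still covers her. She therefore does not end at a facility with two big clients. We check that the big clients who have a choice are best responding.

- *Move to $v_1$.* Client $v_2$ has cost $N+4$, against $N+5$ at the mover.
- *Move to $v_2$ or $v_4$.* The two shared big clients are at different facilities. Each has cost at most 2, against at least $N$.
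- *Move to $v_3$.* Client $v_3$ has cost at most $N+2$, against at least $N+3$. Client $v_4$ has cost at most 2, against $N+7$.
- *Move to $v_5$.* Client $v_5$ has cost $N+3$, against $N+5$.

This is a client equilibrium in which the mover gets at most $N+9\le\alpha N$.

**An $\alpha$-SPE gives a vertex cover.** Call a facility *poor* if its load is at most $N+c$. By (2), no poor facility can secure $2N$.

A poor facility exists. Indeed, every helper is poor. If there are no helpers, then some gadget holds at least three facilities because $k>2m$, and Lemma 12 applies.

Every gadget holds at least two facilities. Otherwise it has two consecutive uncovered big clients, which a poor facility could secure. Consequently there are at most $q+1$ helpers, and at most $q+1$ gadgets hold more than two facilities.

No two helpers share a vertex. Otherwise one has load at most $(N+c)/2$, and some helper vertex is empty. Moving there secures $N>\alpha(N+c)/2$.

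Fix an edge $\{a,b\}$. One of its $q+2$ gadgets holds exactly two facilities. Suppose at most one of $h_a,h_b,h_*$ is occupied. Choose the helper standing there, or any poor facility if none is occupied. Once the chosen facility is removed, the gadget holds at most two facilities, and no outside facility covers any of its clients. By Lemma 11, the chosen facility can secure $2N$, a contradiction.

Thus $S=\{u:h_u\text{ is occupied}\}$ has size at most $q+1$ and contains at least two elements of $\{a,b,*\}$ for every edge $\{a,b\}$. Delete $*$ from $S$ if it is present, and any element otherwise. What remains is a vertex cover of size at most $q$. ∎

## 5. Restricted locations admit no finite factor

**Proof of Theorem 4.** Let $M>2\alpha$ be an integer. Take six vertices with weights
$$w_p=w_r=1,\quad w_q=2,\quad w_y=M,\quad w_x=M^2,\quad w_z=M^3$$
and ranges
$$A(p)=\{p,x,z\},\qquad A(q)=\{q,z\},\qquad A(r)=\{r,y,z\}.$$
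The ranges of $x$, $y$ and $z$ are singletons. Facility 0 must choose $p$. Facility 1 chooses $q$ or $y$, and facility 2 chooses $r$ or $x$. Any further facilities are confined to their own isolated vertices.

If a facility stands at $x$, then client $x$ uses only that facility, since its cost is zero and her alternative has positive cost. The same holds for $y$. Every other covered client except $z$ is captive. The choice of $z$ is then strict, and the loads are as follows.

| locations of 1, 2 | costs for $z$ | $\ell_1$ | $\ell_2$ |
|---|---|---|---|
| $q,r$ | $p:M^2+1,\ \ q:2,\ \ r:M+1$ | $M^3+2$ | $M+1$ |
| $q,x$ | $p:1,\ \ q:2$ | $2$ | $M^2$ |
| $y,x$ | $p:1$ | $M$ | $M^2$ |
| $y,r$ | $p:M^2+1,\ \ r:1$ | $M$ | $M^3+1$ |

Each row leads to the next, cyclically, by a move of one facility. That move multiplies the facility's load by at least $M/2>\alpha$. ∎

## 6. Exact equilibria with unit weights

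We now prove Theorem 5, using two known results.

First, [1, Section 3] associates with each placement a sorted integer load vector that is computable in polynomial time. It also gives a polynomial-time step that either certifies an SPE or finds a unilateral move increasing this vector lexicographically. So the problem is in PLS.

Second, Scheder and Tantow [4] prove that the following problem is PLS-complete. Given clauses $C_1,\dots,C_m$ with at most four literals each, where $C_j$ has weight $2^j$, find an assignment whose satisfied weight cannot be increased by flipping one variable. Their reduction is tight. In particular, there are formulas and initial assignments from which every improving sequence to a local optimum is exponentially long.

We reduce from this problem. As in reductions to congestion games [4, 7], each variable becomes a player. Here, however, we must express the exponential clause weights using polynomially many unit-weight clients.

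We may assume that no clause is empty or contains a variable twice. For an assignment and a variable $x$, let $J_x$ be the largest index of a violated clause containing $x$ or $\bar x$. Put $J_x=0$ if there is none.

Flipping $x$ repairs all violated clauses involving $x$, and every such clause violated afterwards was satisfied before. Hence **a flip of $x$ is improving exactly when it decreases $J_x$**. It leaves $J_x$ unchanged only if $J_x=0$.

The only property of client equilibria that we need is the following.

> **(E)** If a client uses $f$ and is covered by $g$, then $\ell_f\le\ell_g+1$.

For unit weights, this holds because her cost at $f$ is at least $\ell_f-1$ and her cost at $g$ is at most $\ell_g$. The load-balancing clients of [2] satisfy the stronger inequality $\ell_f\le\ell_g$.

### Construction

Let the formula have $r$ variables, and put
$$\Delta=3m+1,\quad K=4\Delta+1,\quad Q=mK\Delta+1,\quad k=r+mK,\quad R=3Q+2k+1.$$
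Certain vertices are *sites*. Every other vertex has only itself in its range. The sites are partitioned into $k$ *slots*. All client sets introduced below are disjoint, and each lies only in the site ranges specified.

- **Guards.** For each clause $C_j$, create $K$ *guard sites*, each forming its own slot. The range of each guard site contains its own *core* of $R-3j$ clients, including the site itself.
- **Variables.** For each variable $x$, create a slot with two sites $x$ and $\bar x$. Their ranges share a *core* of $R-Q$ clients.
- **Links.** For each guard site of $C_j$ and each literal $\lambda$ of $C_j$, create $\Delta$ *link clients*. They lie in the ranges of that guard site and of the opposite literal's site $\bar\lambda$.
- **Padding.** Add private clients to each literal site, including the site itself, until its range has size exactly $R$. This is possible because it has at most $Q-1$ link clients.

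The instance has polynomial size. Each slot has a core of at least $R-Q$ clients, and its sites together cover at most $R+Q$ clients.

A placement is *canonical* if every slot holds exactly one facility. It encodes the assignment that makes the occupied literals true.

**Lemma 13.** Every SPE placement is canonical. From a canonical placement, no move out of a slot is improving.

*Proof.* In a non-canonical placement, some slot is empty. Moreover, either a facility stands on a non-site or two facilities share a slot. So some facility has load at most $(R+Q)/2$. Let it move to the empty slot. Another facility can cover a core client there only by standing on that client's vertex. The move therefore secures $R-Q-k>(R+Q)/2$.

In a canonical placement, cores are captive, so all loads are at least $R-Q$. Moving to a non-site gives at most 1. Suppose a facility moves to another slot. If no core client of that slot uses it, its load is at most $2Q$. Otherwise, by (E), its load exceeds that of the slot's other facility by at most 1, and so is at most $(R+Q+1)/2$. Both bounds are below $R-Q$. ∎

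**Lemma 14.** In a canonical placement, let $f$ be the facility in the slot of $x$, and put $J=J_x$. In every client equilibrium, $\ell_f=R$ if $J=0$, and
$$R-3J-1\le\ell_f<R-3J+2\qquad\text{if }J\ge1.$$

*Proof.* We have $\ell_f\le R$, with equality if $f$ receives its entire range. Otherwise, some link client in its range uses the facility $g$ at a guard site of a clause $C_j$ involving $x$. By (E), $\ell_f\ge\ell_g-1$.

If $C_j$ is satisfied, the link clients of $g$ for a true literal are captive. Then $\ell_g\ge R-3j+\Delta\ge R+1$. If $C_j$ is violated, then $1\le j\le J$ and $\ell_g\ge R-3J$. This proves the lower bound and the case $J=0$.

Now let $J\ge1$. By the lower bound, every facility in a variable slot loses at most $3m+1=\Delta$ of the weight in its range. Since $C_J$ is violated, all its link clients are covered by its at most four variable facilities. Its $K$ guards therefore receive total link weight at most $4\Delta<K$.

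So some guard $g$ of $C_J$ receives link weight below 1, and $\ell_g<R-3J+1$. A link client shared by $g$ and $f$ must then use $f$. By (E), $\ell_f<R-3J+2$. ∎

**Proof of Theorem 5.** The load ranges in Lemma 14 are disjoint and decrease as $J$ increases. Hence, for any selection of client equilibria, moving between the sites $x$ and $\bar x$ increases the mover's load exactly when it decreases $J_x$.

Together with Lemma 13, this shows that the improving moves from canonical placements are exactly the improving flips. Every SPE is canonical and therefore encodes a local optimum, which proves PLS-hardness. The same correspondence transfers the exponential lower bound of [4], with a polynomial increase in instance size. The reduction used only (E), so it also applies to the model of [2]. ∎

## 7. Remaining questions

Two cases are not settled here. For exactly two facilities, the optimal factor lies between φ, by [1], and 2, by Theorem 1. For weights written in binary, we do not know whether a 2-SPE can be computed in polynomial time without the relaxation in Corollary 9.
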